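\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
 \newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BT}{\mathbb T}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sR}{\mathscr R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\wn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
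\title{Periodic estimates by the heat kernel:\\
A short proof for the Navier-Stokes flow around a body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-periodic Navier-Stokes flow in a three-dimensional exterior domain is considered.
A short proof is given of the theorem of Eiter, Kyed and Shibata on small strong solutions
with pointwise spatial decay. One identity for the heat kernel yields the decay of both the
stationary and the oscillatory part, and only classical unweighted Stokes theory is quoted.
The original statement lacks two conditions on the data. They are shown to be necessary, and
the full conclusion is proved under them. The abstract periodic $\rL_p$ estimate of the same
authors is also derived, without a transference principle.
\end{abstract}

\section{Introduction}

A viscous fluid driven by a small periodic force should respond with a motion of the same
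period. To prove this outside a bounded body, one needs both regularity and spatial decay
for the linearized problem. We take the period to be $2\pi$, write $\BT=\BR/2\pi\BZ$, and study
\begin{equation}\label{NS}
\pd_tu+u\cdot\nabla u-\mu\Delta u+\nabla\fp=F,\quad \dv u=0\quad\text{in }\Omega\times\BT,
\qquad u|_\Gamma=h|_\Gamma,
\end{equation}
where $\mu>0$ and $\Omega\subset\BR^3$ is an exterior domain with $C^2$ boundary $\Gamma$.

\textsc{Eiter}, \textsc{Kyed} and \textsc{Shibata} \cite{EKS} developed an abstract theory of
periodic $\rL_p$ estimates, which culminates in an existence theorem for \eqref{NS}
\cite[Theorem 5.1]{EKS}. For small data it provides a solution of maximal $\rL_p$-$\rL_q$
regularity such that $u$ decays like $|x|^{-1}$ and $\nabla u$ like $|x|^{-2}$. This theorem is
our main subject. In \cite{EKS} the stationary part of the solution is built from a parametrix,
which is inverted by the Fredholm alternative. The oscillatory part comes from $\sR$-bounded
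solution operators, an operator-valued multiplier theorem and transference. Its decay requires
a second localization, $\sR$-bounds for the resulting remainder, and the estimates of the
time-periodic fundamental solution from \cite{EK}. Every cut-off is corrected by the
Bogovski\u\i\ operator.

None of these steps occurs in the proof below. We first solve the linear problem without
weights, and then show that \emph{every} solution decays. For this we use the identity
\begin{equation}\label{intro}
v(t)=\int_0^\infty\curl\curl\e^{s\Delta}\Bigl(\int_{t-s}^tf(\tau)\dd\tau\Bigr)\dd s
-\nabla(-\Delta)^{-1}\dv v(t)
\end{equation}
for periodic solutions of $\pd_tv-\Delta v+\nabla\fq=f$ in $\BR^3$. The inner integral is
$O(s)$ in general and $O(1)$ if $f$ has time mean zero. The kernel estimates for both parts of
the flow follow from this by scaling. Since $v$ need not be solenoidal, one uncorrected cut-off
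reduces the exterior problem to \eqref{intro}. The results on the Stokes system that we quote
are Theorems \ref{res}--\ref{stat}. They take the place of the resolvent estimates,
$\sR$-bounds and bounded-domain theory quoted in \cite{EKS}, and they involve neither
periodicity nor weights.

The statement of \cite[Theorem 5.1]{EKS} needs a correction. Its conclusion forces a bound on
$F$ in $\rL_p(\BT,\rL_q(\Omega))$ and a bound on the time derivative of the normal boundary
velocity, and its hypotheses imply neither. We give counterexamples in Subsection
\ref{sec:nec}. Accordingly, we include these two quantities in the smallness condition.
Nothing else is given up: we keep the conclusion, the $C^2$ boundary and all exponents, and we
allow a time-dependent flux through $\Gamma$.

We turn to earlier work. Periodic exterior flows were constructed in weak Lebesgue spaces by
\textsc{Yamazaki} \cite{Y}, with pointwise decay by \textsc{Galdi} and \textsc{Sohr} \cite{GaS},
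and with boundary data by \textsc{Kang}, \textsc{Miura} and \textsc{Tsai} \cite{KMT}, in other
function classes than those of \cite{EKS}. Deducing decay from a whole-space formula after a
cut-off is a standard device in this subject. The time-periodic fundamental solution is due to
\textsc{Kyed} \cite{K} and to \textsc{Eiter} and \textsc{Kyed} \cite{EK}. \textsc{Eiter} and
\textsc{Silvestre} \cite{ESi} use it to represent flows past a translating body, including the
potential term caused by a flux. The extension of \cite{EKS} to moving boundaries by
\textsc{Eiter} and \textsc{Shibata} \cite{ESh} takes its linear Stokes theorem from \cite{EKS}.

Closest to our decay argument are \cite[Section 2.5]{KMT} and its simplification by
\textsc{Aoyama} \cite[Lemma 3.1]{Ao}, where the gain of decay for forces of mean zero is drawn
from estimates of the nonstationary Oseen tensor. It is classical that this tensor can be
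written through a time integral of second derivatives of the heat kernel; see
\cite[(2.1)]{Ao}. Formally, \eqref{intro} is Duhamel's formula with the two time integrations
exchanged. The link between periodic and initial-value maximal regularity is known from
\textsc{Arendt} and \textsc{Bu} \cite{AB} and \textsc{Maekawa} and \textsc{Sauer} \cite{MSa}.
The condition on the normal velocity is familiar for initial-value problems; see
\textsc{Bothe}, \textsc{K\"ohne} and \textsc{Pr\"uss} \cite{BKP}.

Section \ref{sec:pre} contains the notation and the quoted results. In Section \ref{sec:abs} we
derive the abstract result \cite[Theorem 3.1]{EKS}, exactly as stated there, from a multiplier
theorem for scalar symbols. That argument, an averaging of step functions, is the classical one
behind \cite{CPSW,AB}, and we claim no new idea for it. Section \ref{sec:ext}, which is
independent of Section \ref{sec:abs}, contains the proof of the main theorem. We do not discuss
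the moving bounded domains of \cite[Section 4]{EKS}, nor the further linear decay estimates in
\cite[Theorem 5.2]{EKS}, which the main theorem does not need.

\section{Notation and preliminaries}\label{sec:pre}

\subsection{Function spaces}

We assume $\Gamma\neq\emptyset$ and denote the outer unit normal of $\Omega$ by $\nu$. Let
$B_R(x)$ be the open ball of radius $R$ about $x$, $B_R=B_R(0)$ and $\Omega_R=\Omega\cap B_R$.
We fix $b$ with $\BR^3\setminus\Omega\subset B_b$. Lebesgue and Sobolev spaces of scalar, vector
or tensor fields are written $\rL_q$ and $\rH^m_q$, and the domain is $\Omega$ unless another is
indicated. We put $(f,g)=\int_\Omega f\cdot g\dd x$ and $(\dv G)_i=\sum_j\pd_jG_{ij}$.

Let $\hat\rH^{-1}_q$ be the dual of $C_0^\infty(\overline\Omega)$ normed by
$\|\nabla\phi\|_{\rL_{q'}}$. If $q>3$, then $q'<3$, and the Sobolev and trace inequalities give
$\|\phi\|_{\rL_{q'}(\Gamma)}\le C\|\nabla\phi\|_{\rL_{q'}}$. Hence, for $h\in\rH^1_q$,
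\begin{equation}\label{div}
(\dv h,\phi)=\int_\Gamma\phi\,h\cdot\nu\dd\sigma-(h,\nabla\phi),\qquad
\|\dv h\|_{\hat\rH^{-1}_q}\le C\|h\|_{\rH^1_q}.
\end{equation}

\subsection{Time-periodic functions}

The torus carries its normalized measure. The stationary and oscillatory parts of $f$ are
$f_S=\int_\BT f\dd t$ and $f_\perp=f-f_S$. We write $\|\cdot\|_{p,q}$ for the norm of
$\rL_p(\BT,\rL_q)$ and set
\[
E=\rH^1_p(\BT,\rL_q)\cap\rL_p(\BT,\rH^2_q),\qquad
\|u\|_E=\|\pd_tu\|_{p,q}+\|u\|_{\rL_p(\BT,\rH^2_q)}.
\]
Spatial decay, in $\Omega$ or in $\BR^3$, is measured by
\[
|f(x)|_p=\|f(x,\cdot)\|_{\rL_p(\BT)},\qquad \wn f_\ell=\esssup_x\,(1+|x|)^\ell|f(x)|_p .
\]
For $2\le p<\infty$ and $3<q<\infty$ we have
\begin{equation}\label{emb}
\esssup_{x\in\Omega_{2b}}|f(x)|_p\le C\|f\|_{\rL_p(\BT,\rH^1_q(\Omega_{2b}))},\qquad
\|u\|_{\rL_\infty(\Omega\times\BT)}\le C\|u\|_E .
\end{equation}
The first inequality follows from Sobolev's embedding. The second follows from the trace
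embedding $E\hookrightarrow C(\BT,\mathrm B^{2-2/p}_{q,p})$ \cite[Theorem III.4.10.2]{Am},
because $2-2/p>3/q$.

\subsection{Classical results on the Stokes system}

The first result is due to \textsc{Farwig} and \textsc{Sohr} \cite{FS}. We need it only for
fixed $\lambda$.

\begin{thm}\label{res}
Let $1<r<\infty$ and $\lambda\in\BC\setminus(-\infty,0]$. For $f\in\rL_r$ and
$g\in\rH^1_r\cap\hat\rH^{-1}_r$, the problem
\[
\lambda w-\Delta w+\nabla\fq=f,\quad\dv w=g\quad\text{in }\Omega,\qquad w|_\Gamma=0
\]
has exactly one solution $(w,\nabla\fq)\in\rH^2_r\times\rL_r$, and
\[
\|w\|_{\rH^2_r}+\|\nabla\fq\|_{\rL_r}\le
C_\lambda\bigl(\|f\|_{\rL_r}+\|g\|_{\rH^1_r}+\|g\|_{\hat\rH^{-1}_r}\bigr).
\]
Moreover, every gradient in $\rL_r$ is an $\rL_r$-limit of gradients of functions in
$C_0^\infty(\overline\Omega)$.
\end{thm}

The second is \textsc{Solonnikov}'s estimate on a finite time interval \cite{So}; for
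$p\neq q$ see \cite{MSo} and also \cite{GiS}.

\begin{thm}\label{ivp}
Let $1<p,q<\infty$ and $J=(0,4\pi)$. If $u\in\rH^1_p(J,\rL_q)\cap\rL_p(J,\rH^2_q)$ and
$\nabla\fp\in\rL_p(J,\rL_q)$ satisfy $\pd_tu-\Delta u+\nabla\fp=f$, $\dv u=0$, $u|_\Gamma=0$
and $u(0)=0$, then
\[
\|\pd_tu\|_{\rL_p(J,\rL_q)}+\|u\|_{\rL_p(J,\rH^2_q)}+\|\nabla\fp\|_{\rL_p(J,\rL_q)}
\le C\|f\|_{\rL_p(J,\rL_q)}.
\]
\end{thm}

The third consists of the $\rL_2$ theory \cite[Theorem V.2.1]{G} and the local regularity
theory \cite[Theorems IV.4.1 and IV.5.1]{G} of the stationary problem
\begin{equation}\label{S}
-\Delta u+\nabla\fp=\dv G,\quad\dv u=0\quad\text{in }\Omega,\qquad u|_\Gamma=h|_\Gamma .
\end{equation}
The local theorems are applied in turn with the exponents $2$, $\min\{6,q\}$ and $q$.

\begin{thm}\label{stat}
Let $2\le q<\infty$, $G\in\rL_2$ and $h\in\rH^2_q$. Then \eqref{S} has exactly one weak
solution $u\in\rL_6$ with $\nabla u\in\rL_2$, and the pressure can be chosen so that
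\begin{equation}\label{L2}
\|u\|_{\rL_6}+\|\nabla u\|_{\rL_2}+\|\fp\|_{\rL_2}\le C(\|G\|_{\rL_2}+\|h\|_{\rH^2_q}).
\end{equation}
If $\dv G\in\rL_q$, and if $(U,V)$ is $(\Omega_{b+3},\Omega_{b+4})$ or $(B_1(x),B_2(x))$ with
$|x|>b+2$, then
\begin{equation}\label{loc}
\|u\|_{\rH^2_q(U)}+\|\fp\|_{\rH^1_q(U)}\le C\bigl(\|\dv G\|_{\rL_q(V)}+\|h\|_{\rH^2_q(V)}
+\|u\|_{\rH^1_2(V)}+\|\fp\|_{\rL_2(V)}\bigr).
\end{equation}
For the balls, \eqref{loc} holds for every weak solution in $V$, with $C$ independent of $x$.
\end{thm}

\section{Periodic $\rL_p$ estimates for abstract evolution equations}\label{sec:abs}

Let $1<p<\infty$, and let $(\epsilon_j)$ be independent random signs. A family of operators has
$\sR$-bound at most $r_0$ if
$\mathbb E\|\sum\epsilon_jT_jx_j\|^p\le r_0^p\,\mathbb E\|\sum\epsilon_jx_j\|^p$ for all finite
choices of members $T_j$ and vectors $x_j$. By Kahane's inequality, another exponent changes
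$r_0$ only by a constant factor. For a trigonometric polynomial $f=\sum f_k\e^{ikt}$ we write
$m(D)f=\sum m(k)f_k\e^{ikt}$. The only tool in this section is a theorem of \textsc{Bourgain}
\cite{B}: for a UMD space $V$ and a \emph{scalar} symbol $m$,
\begin{equation}\label{bourgain}
\|m(D)\|_{\sL(\rL_p(\BT,V))}\le C_{p,V}\Bigl(\sup_k|m(k)|
+\sup_{j\ge0}\sum_{2^j\le|k|<2^{j+1}}|m(k+1)-m(k)|\Bigr).
\end{equation}
The space $\rH^\beta_p(\BT,V)$ is normed by $\|(1+|D|)^\beta f\|_{\rL_p(\BT,V)}$.

Let $X,Y,Z,W$ be UMD spaces with $X,W\hookrightarrow Y$, and let $A\in\sL(X,Y)$,
$B\in\sL(X,Z)$ and $T\in\sL(W,Z)$. We consider a periodic problem and its resolvent problem:
\begin{align}
\pd_tu+Au&=F,\quad Bu=TG\quad\text{in }\BT,\label{abs}\\
i\sigma w+Aw&=f,\quad Bw=Tg.\label{absres}
\end{align}

\begin{thm}[{\cite[Theorem 3.1]{EKS}}]\label{thm:abs}
Let $\gamma_0\in\BR$ and $\beta\in[0,1]$. For real $\sigma$ with $|\sigma|\ge\gamma_0$, let
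$\CA(\sigma)\in\sL(Y\times Y\times W,X)$ be of class $C^1$ in $\sigma$, and let
$\CA(\sigma)(f,\sigma^\beta g,g)$ be the unique solution of \eqref{absres} for
$(f,g)\in Y\times W$. Suppose that $\{M(\sigma)\}$ and $\{\sigma M'(\sigma)\}$ have
$\sR$-bound at most $r_0$, both for $M=\CA$ with target $X$ and for $M=i\sigma\CA$ with
target $Y$.

For each integer $k$ with $|k|\le\gamma_0$, let $ik+A\in\sL(X_k,Y_k)$, $B\in\sL(X_k,Z_k)$ and
$T\in\sL(W_k,Z_k)$ for some Banach spaces. Suppose that \eqref{absres} with $\sigma=k$ has a
unique solution $w\in X_k$ for all $(f,g)\in Y_k\times W_k$, with
$\|w\|_{X_k}\le C_k(\|f\|_{Y_k}+\|g\|_{W_k})$.

Let $(F,G)=\sum_{|k|\le\gamma_0}(F_k,G_k)\e^{ikt}+(F_h,G_h)$, where $(F_k,G_k)\in Y_k\times W_k$
and where $F_h\in\rL_p(\BT,Y)$ and $G_h\in\rL_p(\BT,W)\cap\rH^\beta_p(\BT,Y)$ contain only
frequencies $|k|>\gamma_0$. Then \eqref{abs} has exactly one solution
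$u=\sum_{|k|\le\gamma_0}u_k\e^{ikt}+u_h$ such that $u_k\in X_k$ and
$u_h\in\rL_p(\BT,X)\cap\rH^1_p(\BT,Y)$ contains only frequencies $|k|>\gamma_0$. It satisfies
$\|u_k\|_{X_k}\le C_k(\|F_k\|_{Y_k}+\|G_k\|_{W_k})$ and
\begin{equation}\label{absest}
\|u_h\|_{\rL_p(\BT,X)\cap\rH^1_p(\BT,Y)}\le Cr_0\bigl(\|F_h\|_{\rL_p(\BT,Y)}
+\|G_h\|_{\rL_p(\BT,W)\cap\rH^\beta_p(\BT,Y)}\bigr).
\end{equation}
\end{thm}

\begin{proof}
Uniqueness and the assertions on $u_k$ follow from the hypotheses, one Fourier coefficient at
a time. Since Fej\'er means converge in the data norms, it suffices to prove \eqref{absest} for
trigonometric polynomials. Put $f=(F_h,D^\beta G_h,G_h)$ and $u_h=\CA(D)f$. Applying
\eqref{bourgain} to $k^\beta(1+|k|)^{-\beta}$, we see that it remains to show
$\|M(D)f\|_{\rL_p}\le Cr_0\|f\|_{\rL_p}$ for the two symbols $M$.

Let $a$ be the least positive integer exceeding $\gamma_0$. For $j\ge0$ and $1\le s<2$, let
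$P_{j,s}$ be the projection onto the frequencies in $[sa2^j,a2^{j+1})$. By \eqref{bourgain},
the operators $\sum_j\pm P_{j,s}$ are bounded uniformly in $s$ and the signs. Thus, if
$\{T_j\}$ has $\sR$-bound at most $r_0$,
\[
\Bigl\|\sum_jT_jP_{j,s}f\Bigr\|_{\rL_p}^p
\le C\,\mathbb E\Bigl\|\sum_j\epsilon_jT_jP_{j,s}f\Bigr\|_{\rL_p}^p
\le Cr_0^p\,\mathbb E\Bigl\|\sum_j\epsilon_jP_{j,s}f\Bigr\|_{\rL_p}^p
\le Cr_0^p\|f\|_{\rL_p}^p .
\]
By the fundamental theorem of calculus, the part of $M(D)f$ with positive frequencies equals
\[
\sum_jM(a2^j)P_{j,1}f+\int_1^2\sum_j sa2^jM'(sa2^j)P_{j,s}f\,\frac{\mathrm ds}{s},
\]
so it has the required bound. Negative frequencies are treated by reflection. The frequency
$0$ occurs only if $\gamma_0<0$, and then $\|M(0)\|\le r_0$.
\end{proof}

\section{On the periodic flow in an exterior domain}\label{sec:ext}

\subsection{Problem and main results}

From now on $2\le p<\infty$ and $3<q<\infty$, and constants may depend on $\Omega,\mu,p,q$.
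As in \cite{EKS}, the force has the form $F=\dv G$, and we use the norms
\begin{align*}
[G]&=\wn{G_S}_2+\wn{\dv G_S}_3+\wn{G_\perp}_1+\wn{\dv G_\perp}_2,\\
\|(u,\fp)\|_\CI&=\wn{u_S}_1+\wn{\nabla u_S}_2+\|u_S\|_{\rH^2_q}+\|\fp_S\|_{\rH^1_q}\\
&\quad+\wn{u_\perp}_1+\wn{\nabla u_\perp}_2+\|u_\perp\|_E+\|\nabla\fp_\perp\|_{p,q}.
\end{align*}
Let $\CI$ be the Banach space of pairs $(u,\fp)$ with $\dv u=0$ and finite norm, where
$\fp_\perp$ is taken modulo functions of $t$. The size of the data is
\[
\CD(G,h)=[G]+\|h\|_E+\|\dv G\|_{p,q}+N(h),\qquad
N(h)=\|\pd_t\dv h\|_{\rL_p(\BT,\hat\rH^{-1}_q)}.
\]

\begin{thm}\label{main}
There are $c,\varepsilon_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$,
$F=\dv G$ and $\CD(G,h)\le c\varepsilon$, then \eqref{NS} has exactly one solution
$(u,\fp)\in\CI$ with $\|(u,\fp)\|_\CI\le\varepsilon$. In particular, for small $\varepsilon$
the condition $\CD(G,h)<\varepsilon^2$ is sufficient.
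\end{thm}

\begin{remark}
In \cite[Theorem 5.1]{EKS} the same conclusion is asserted for $p>2$ under the hypothesis
\begin{equation}\label{old}
[G]+\|h\|_E<\varepsilon^2 .
\end{equation}
The two further terms in $\CD$ are often redundant. If $p\ge q$, Minkowski's inequality gives
$\|\dv G\|_{p,q}\le C[G]$. If $\dv h=0$, then $N(h)=0$, and if $h\cdot\nu$ is independent of
$t$ on $\Gamma$, then $N(h)\le\|h\|_E$ by \eqref{div}. In general neither term can be omitted,
as Subsection \ref{sec:nec} shows.
\end{remark}

Theorem \ref{main} will follow by contraction from its counterpart for the linear problem
\begin{equation}\label{lin}
\pd_tu-\mu\Delta u+\nabla\fp=F,\quad\dv u=0\quad\text{in }\Omega\times\BT,\qquad
u|_\Gamma=h|_\Gamma .
\end{equation}

\begin{thm}\label{thm:lin}
If $F=\dv G$ and $\CD(G,h)<\infty$, then \eqref{lin} has exactly one solution in $\CI$, and
$\|(u,\fp)\|_\CI\le C_1\CD(G,h)$.
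\end{thm}

The substitution $x=\sqrt\mu\,y$ replaces all norms by equivalent ones. We therefore take
$\mu=1$ until Theorem \ref{thm:lin} is proved.

\subsection{Stationary and oscillatory solutions without weights}

\begin{lem}\label{lem:stat}
Let $G\in\rL_2$, $\dv G\in\rL_q$ and $h\in\rH^2_q$. The solution of \eqref{S} from Theorem
\ref{stat} satisfies
\[
\|u\|_{\rL_6}+\|\nabla u\|_{\rH^1_q}+\|\fp\|_{\rH^1_q}
\le C\bigl(\|G\|_{\rL_2}+\|\dv G\|_{\rL_q}+\|h\|_{\rH^2_q}\bigr).
\]
\end{lem}

\begin{proof}
Cover $\Omega$ by $\Omega_{b+3}$ and the balls $B_1(x)$ with $x\in\BZ^3$, $|x|>b+2$, and apply
\eqref{loc}. On each ball, first subtract from $u$ its mean over $V=B_2(x)$, so that
$\|u\|_{\rH^1_2(V)}$ can be replaced by $\|\nabla u\|_{\rL_2(V)}$. Now sum the $q$-th powers.
Since the sets $V$ have bounded overlap and $\ell_2\subset\ell_q$, the claim follows from
\eqref{L2}.
\end{proof}

\begin{lem}\label{lem:osc}
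Let $F\in\rL_p(\BT,\rL_q)$ and $h\in E$ have time mean zero, and let $N(h)<\infty$. Then
\eqref{lin} has a solution of time mean zero with
\[
\|u\|_E+\|\nabla\fp\|_{p,q}\le C\bigl(\|F\|_{p,q}+\|h\|_E+N(h)\bigr).
\]
\end{lem}

\begin{proof}
Let first $h=0$. By density we may assume that $F$ is a trigonometric polynomial in $t$.
Theorem \ref{res} with $\lambda=ik$, $k\neq0$, gives a solution $u=\sum u_k\e^{ikt}$ of the same
kind. The pair $(tu,t\fp)$ vanishes at $t=0$ and solves the Stokes system with force $tF+u$.
Applying Theorem \ref{ivp} and restricting to $2\pi<t<4\pi$, we obtain
\begin{equation}\label{apriori}
\|u\|_E+\|\nabla\fp\|_{p,q}\le C_0(\|F\|_{p,q}+\|u\|_{p,q}).
\end{equation}
Let $\Phi_n$ be the Fej\'er kernel and
$\delta_n=\frac1{2\pi}\int_{-\pi}^\pi|\tau|\Phi_n(\tau)\dd\tau$, so that $\delta_n\to0$. Then
\[
\|u\|_{p,q}\le\|u-\Phi_n*u\|_{p,q}+\sum_{0<|k|\le n}\|u_k\|_{\rL_q}
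\le\delta_n\|\pd_tu\|_{p,q}+C_n\|F\|_{p,q}.
\]
We fix $n$ with $C_0\delta_n\le1/2$ and absorb the first term in \eqref{apriori}. This settles
the case $h=0$.

For general $h$ we construct a solenoidal extension. Let $w=Lg$ and $\fq$ be the solution in
Theorem \ref{res} for $r=q$, $\lambda=1$, $f=0$ and divergence $g$. We estimate $w$ by the
usual duality argument. Given $\psi\in\rL_{q'}$, let $(z,\fr)$ be the solution for $r=q'$,
$\lambda=1$, force $\psi$ and divergence $0$. The density statement in Theorem \ref{res} gives
$(\nabla\fq,z)=0$ and $|(w,\nabla\fr)|\le\|g\|_{\hat\rH^{-1}_q}\|\nabla\fr\|_{\rL_{q'}}$.
By Green's formula,
\[
(w,\psi)=(w-\Delta w,z)+(w,\nabla\fr)=(w,\nabla\fr),\qquad\text{so that}\quad
\|Lg\|_{\rL_q}\le C\|g\|_{\hat\rH^{-1}_q}.
\]
Applied to difference quotients in $t$, this yields $\|\pd_tL\dv h\|_{p,q}\le CN(h)$.
Moreover, $\|L\dv h\|_{\rH^2_q}\le C\|h\|_{\rH^2_q}$ for almost every $t$, by Theorem
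\ref{res} and \eqref{div}. Hence $\tilde h=h-L\dv h$ satisfies
$\|\tilde h\|_E\le C(\|h\|_E+N(h))$. It is solenoidal, has time mean zero and equals $h$ on
$\Gamma$. Adding to it the solution with force $F-\pd_t\tilde h+\Delta\tilde h$ and zero
boundary values proves the lemma.
\end{proof}

\subsection{Pointwise decay}

In this subsection $*$ is convolution in $\BR^3$. Let
$\Theta_s(x)=(4\pi s)^{-3/2}\e^{-|x|^2/4s}$ and
\[
\Psi(x)=\int_0^\infty\Theta_s(x)\dd s=\frac1{4\pi|x|},\qquad
Q_s=\nabla^2\Theta_s-(\Delta\Theta_s)\,\mathrm{Id}.
\]
Then $Q_s*v=\curl\curl(\Theta_s*v)$ and $|\nabla^jQ_s(x)|\le C(s+|x|^2)^{-(5+j)/2}$. For
$a\in\rL_p(\BT)^3$ and $x\neq0$ we define
\[
(I_sa)(t)=\int_{t-s}^ta(\tau)\dd\tau,\qquad K(x)a=\int_0^\infty Q_s(x)I_sa\dd s .
\]
Clearly $|I_sa|_p\le s|a|_p$. If $a_S=0$, then $I_sa$ is $2\pi$-periodic in $s$, and so also
$|I_sa|_p\le2\pi|a|_p$. The substitution $s=|x|^2s'$ therefore gives, for $j=0,1,2$,
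\begin{equation}\label{kernel}
|\nabla^jK(x)a|_p\le\int_0^\infty|\nabla^jQ_s(x)|\,|I_sa|_p\dd s\le
\begin{cases}
C|x|^{-1-j}|a|_p&\text{for all }a,\\
C|x|^{-3-j}|a|_p&\text{if }a_S=0.
\end{cases}
\end{equation}

\begin{lem}\label{lem:whole}
Let $1<r<\infty$, and let $v\in\rL_p(\BT,\rL_r(\BR^3))$ be a distributional solution of
\[
\pd_tv-\Delta v+\nabla\fq=f,\quad\dv v=d\quad\text{in }\BR^3\times\BT,\qquad f=\dv H+g,
\]
where $g$ and $d$ vanish outside $B_{2b}$ and
$M=[H]+\wn g_0+\wn d_0+\wn{\nabla d}_0<\infty$. Then
\begin{equation}\label{rep}
v=K*f-\nabla\Psi*d\qquad\text{and}\qquad\wn v_1+\wn{\nabla v}_2\le CM .
\end{equation}
\end{lem}

\begin{proof}
We have $\wn{f_S}_3+\wn{f_\perp}_2\le CM$. By \eqref{kernel}, the integrals in $s$ and $y$ that
define $K*f$ and $\nabla K*f$ converge absolutely in $\rL_p(\BT)$, locally uniformly in $x$,
and they are bounded by $CM$ for $|x|\le1$. Also by \eqref{kernel}, $\nabla K$ is locally
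integrable and is the distributional gradient of $K$, so that $\nabla(K*f)=\nabla K*f$.

\emph{The formula.} Put $v^s=Q_s*v$ and $f^s=Q_s*f$. Since $\curl$ annihilates the pressure
term and $\Delta Q_s=\pd_sQ_s$, we have $\pd_sv^s=\pd_tv^s-f^s$. Consequently
\[
\pd_s(I_sv^s)=v^s(\cdot,t-s)+I_s\pd_tv^s-I_sf^s=v^s-I_sf^s .
\]
On the other hand, $v^s=\nabla\Theta_s*d-\pd_s(\Theta_s*v)$ by the definition of $Q_s$. Thus
\begin{equation}\label{key}
\pd_s\bigl(\Theta_s*v+I_sv^s\bigr)=\nabla\Theta_s*d-I_sf^s .
\end{equation}
The operators $sQ_s*$ are uniformly bounded on $\rL_r(\BR^3)$. They tend to zero on test
functions, and hence strongly, both as $s\to0$ and as $s\to\infty$. Since $I_s$ has norm at
most $s$, it follows that $I_sv^s\to0$ in $\rL_p(\BT,\rL_r(\BR^3))$ at both ends. In the same
space, $\Theta_s*v$ tends to $v$ and to $0$, respectively. Integrating \eqref{key} over
$0<s<\infty$ gives the formula in \eqref{rep}.

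\emph{The estimate.} Let $j\in\{0,1\}$. As $g$ and $d$ have bounded support,
\[
\wn{\nabla^jK*g}_{1+j}+\wn{\nabla\Psi*\nabla^jd}_2\le CM .
\]
It remains to bound $\nabla^jK*\dv H$ by $CMR^{-1-j}$ at a point $x$ with $R=|x|\ge1$.

For $H_S$, choose a smooth $\eta$ with values in $[0,1]$ and support in $B_{R/2}$, such that
$\eta=1$ on $B_{R/4}$ and $|\nabla\eta|\le C/R$. Write $H_S=\eta H_S+(1-\eta)H_S$ and integrate
by parts in the first term. The first bound in \eqref{kernel} and scaling give
\[
|\nabla^jK*\dv H_S(x)|\le CM\Bigl(\frac1{R^{2+j}}\int_{|y|<R/2}\frac{\mathrm dy}{|y|^2}
+\int_{|y|>R/4}\frac{\mathrm dy}{|x-y|^{1+j}|y|^3}\Bigr)\le\frac{CM}{R^{1+j}} .
\]
For $H_\perp$, we use $K*\dv H_\perp=\nabla K*H_\perp$ when $j=0$; the boundary term at
infinity vanishes by \eqref{kernel}. With $\omega(z)=\min\{|z|^{-2},|z|^{-4}\}$ we obtain, for
both values of $j$,
\[
|\nabla^jK*\dv H_\perp(x)|_p\le CM\int_{\BR^3}\omega(x-y)\,|y|^{-1-j}\dd y .
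\]
Since $\omega\in\rL_1(\BR^3)$, the region $|y|\ge R/2$ contributes at most $CR^{-1-j}$ to the
integral. The region $|y|<R/2$ contributes at most $CR^{-4}R^{2-j}\le CR^{-1-j}$.
\end{proof}

\subsection{Construction of periodic solutions}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Write $\CD=\CD(G,h)$. Since $\|G_S\|_{\rL_2}\le C\wn{G_S}_2$, Lemma \ref{lem:stat} provides a
solution $(u_S,\fp_S)$ for the data $(G_S,h_S)$. Lemma \ref{lem:osc} provides a solution
$(u_\perp,\fp_\perp)$ for the data $(F_\perp,h_\perp)$. Let $(w,\fr,P)$ stand for either
$(u_S,\fp_S,G_S)$ or $(u_\perp,\fp_\perp,G_\perp)$. Then $w\in\rL_p(\BT,\rL_r)$ with $r=6$ or
$r=q$. For the following computation, subtract from $\fr$ its mean over $\Omega_{2b}$ at each
time. The two lemmas, Poincar\'e's inequality and \eqref{emb} give
\begin{equation}\label{near}
|w(x)|_p+|\nabla w(x)|_p+|\fr(x)|_p\le C\CD\qquad\text{in }\Omega_{2b}.
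\end{equation}
Let $\chi$ be smooth, equal to $0$ on $B_b$ and to $1$ outside $B_{2b}$. The pair
$(v,\fq)=(\chi w,\chi\fr)$, extended by zero, solves the system of Lemma \ref{lem:whole} with
\[
H=\chi P,\qquad g=\fr\nabla\chi-P\nabla\chi-2(\nabla\chi\cdot\nabla)w-(\Delta\chi)w,\qquad
d=w\cdot\nabla\chi .
\]
By \eqref{near} we have $M\le C\CD$. Hence \eqref{rep} and \eqref{near} yield
$\wn w_1+\wn{\nabla w}_2\le C\CD$. Finally, $\|u_S\|_{\rL_q}\le C\wn{u_S}_1$ because $q>3$.
All terms of $\|(u_S+u_\perp,\fp_S+\fp_\perp)\|_\CI$ are now bounded by $C\CD$.

Let $(u,\fp)\in\CI$ solve the homogeneous problem. The Fourier coefficients of $u$ with
$k\neq0$ vanish by Theorem \ref{res}. Since $u_S\in\rL_6$ and $\nabla u_S\in\rL_2$, Theorem
\ref{stat} gives $u_S=0$. Thus $\nabla\fp=0$, and $\fp_S=0$ because $\fp_S\in\rL_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u,\fp),(v,\fq)\in\CI$. The tensor $P=v\otimes u=(v_iu_j)$ satisfies
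$\dv P=u\cdot\nabla v$. Since $p\ge2$, the Cauchy-Schwarz inequality in $t$ gives
\[
\wn{P_S}_2+\wn{\dv P_S}_3\le C\wn u_1\bigl(\wn v_1+\wn{\nabla v}_2\bigr).
\]
Moreover,
\[
\wn{P_\perp}_1+\wn{\dv P_\perp}_2+\|\dv P\|_{p,q}
\le C\|u\|_{\rL_\infty(\Omega\times\BT)}\bigl(\wn v_1+\wn{\nabla v}_2+\|\nabla v\|_{p,q}\bigr).
\]
By \eqref{emb}, therefore, $\CD(v\otimes u,0)\le C_2\|(u,\fp)\|_\CI\|(v,\fq)\|_\CI$.

Let $\Xi(v,\fq)$ be the solution of \eqref{lin} with force $\dv(G-v\otimes v)$ and boundary
data $h$. Its fixed points are exactly the solutions of \eqref{NS} in $\CI$. On the closed ball
of radius $\varepsilon$ in $\CI$, Theorem \ref{thm:lin} shows that $\Xi$ is bounded by
$C_1(c\varepsilon+C_2\varepsilon^2)$ and has Lipschitz constant at most $2C_1C_2\varepsilon$.
With $c=1/(2C_1)$ and $\varepsilon_0=1/(4C_1C_2)$, it is a contraction of this ball into
itself. Banach's fixed point theorem completes the proof.
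\end{proof}

\subsection{Necessity of the conditions on the data}\label{sec:nec}

This subsection is not part of the proof. It shows that the change from \eqref{old} to the
hypothesis of Theorem \ref{main} is forced.

Suppose that the data satisfy \eqref{old} and that \eqref{NS} has a solution with
$\|(u,\fp)\|_\CI\le\varepsilon\le1$. The equation and \eqref{emb} give
$\|F\|_{p,q}\le C\varepsilon$. Since $u-h$ vanishes on $\Gamma$ and $\dv u=0$, we have
$(\dv h,\phi)=(u-h,\nabla\phi)$, and so $N(h)\le\|\pd_t(u-h)\|_{p,q}\le2\varepsilon$.
Thus, under \eqref{old} with small $\varepsilon$, the bound
$\|F\|_{p,q}+N(h)\le C\varepsilon$ is necessary for the conclusion, while
$\|F\|_{p,q}+N(h)\le c\varepsilon/2$ is sufficient by Theorem \ref{main}. The following two
examples show that \eqref{old} alone is not sufficient for any $\varepsilon>0$.

\begin{remark}[The boundary data]
Let $F=0$. The function $\rho=\operatorname{dist}(\cdot,\Gamma)$ is of class $C^2$ in $\Omega$
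near $\Gamma$. Take $\eta\in C_0^\infty(\BR)$ with $\eta(0)=1$, and for large integers $k$ put
\[
h_k(x,t)=k^{-1+1/(4q)}\cos(kt)\,\eta\bigl(\sqrt k\,\rho(x)\bigr)\,x .
\]
The functions $h_k$, $\nabla h_k$, $\nabla^2h_k$ and $\pd_th_k$ are $O(k^{1/(4q)})$ and are
supported in a layer of volume $O(k^{-1/2})$. Hence $\|h_k\|_E\le Ck^{-1/(4q)}\to0$.
Let $\phi\in C_0^\infty(\BR^3)$ equal $1$ on $B_b$. Every solenoidal $u\in E$ with $u=h_k$ on
$\Gamma$ satisfies
\[
(u(t),\nabla\phi)=\int_\Gamma h_k\cdot\nu\dd\sigma
=-3\,|\BR^3\setminus\Omega|\,k^{-1+1/(4q)}\cos(kt),
\]
so that $\|\pd_tu\|_{p,q}\ge C^{-1}k^{1/(4q)}\to\infty$. For large $k$, therefore,
\eqref{old} holds, but there is no solution with $\|(u,\fp)\|_\CI\le\varepsilon$.
\end{remark}

\begin{remark}[The force]
Let $p<q$ and $h=0$. The periodic function given by $a(t)=|t|^{-1/q}\operatorname{sgn}t$ on
$(-\pi,\pi)$ has mean zero and lies in $\rL_p(\BT)\setminus\rL_q(\BT)$. For
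$0\neq\phi\in C_0^\infty(\Omega)$ and $\delta>0$ put
\[
G=\delta\,\phi(x)\,a(t-x_1)\,e_1\otimes e_2,\qquad
F=\dv G=\delta\,\pd_2\phi(x)\,a(t-x_1)\,e_1 .
\]
Then $[G]\le C\delta$, but $F(\cdot,t)\notin\rL_q$ for all $t$ in an interval. So \eqref{NS}
has no solution in $\CI$. In particular, the inequality $\|F_\perp\|_{p,q}\le C\wn{F_\perp}_2$
used in \cite[Remark 5.7]{EKS} requires $p\ge q$.
\end{remark}

\end{document}
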